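\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\JJ}{\mathrm{J}}
\newcommand{\PL}{\mathbb{P}\mathrm{L}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Int}{int}

\title[Exclusion cones, Lorentzian strata and Euclidean balls]{Exclusion cones and compactified Lorentzian strata are Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend in two directions Br\"and\'en's theorem that the projective space of Lorentzian polynomials is a closed ball. First, every closed cone of polynomials with nonnegative coefficients that is invariant under exclusion dynamics and rescaling of the variables is projectively a closed ball. This covers Lorentzian, stable and volume polynomials with arbitrary degree bounds. Second, for every $\mathrm{M}$-convex set, the Hausdorff compactification of the space of rescaling classes of Lorentzian polynomials with that support is a closed ball.
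\end{abstract}

\maketitle

\section{Introduction}
Lorentzian polynomials \cite{BH} form a common home for homogeneous stable polynomials, volume polynomials and matroids. This paper is about the topology of the spaces that they and their subclasses form.

Br\"and\'en \cite{Br} proved that the projective space $\PL^d_n$ of Lorentzian polynomials of degree $d$ in $n$ variables is homeomorphic to a closed ball, and did the same for stable polynomials. His proof combines the symmetric exclusion process with a criterion of Galashin, Karp and Lam \cite{GKL}. Chin and Qin \cite{CQ} adapted it to symmetric polynomials. Recently Dong and Shi \cite{DS} proved Br\"and\'en's conjecture that the multiaffine stable polynomials form a ball, and treated Lorentzian and stable polynomials on convex cones. All these classes are defined by explicit conditions on zeros or eigenvalues.

Our first result is that no such description is needed. \emph{Every} nonzero closed cone of polynomials with nonnegative coefficients that is preserved by exclusion dynamics and by rescaling of the variables is projectively a closed ball of full dimension (Theorem~\ref{cone}). This contains the theorems of \cite{Br} and the multiaffine theorem of \cite{DS}, though not the results of \cite{DS} on general convex cones. It gives new balls as well: volume polynomials over any field, stable polynomials with arbitrary degree bounds, and strongly Rayleigh measures (Theorem~\ref{classes}). In Sections~\ref{rough} and~\ref{balls} we run the exclusion process with rates that jump on a dense set of times, and show that it then moves every invariant cone into its interior at once.

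The space $\PL^d_n$ is the union of the strata $\PL_\JJ$ of polynomials with support $\JJ$, where $\JJ$ runs over the $\mathrm{M}$-convex sets. Br\"and\'en asked whether the closure of every stratum is a ball. Baker, Huh, Kummer and Lorscheid \cite{BHKL} showed that the answer is yes for binary matroids and no in general. They proved that $\PL_\JJ$ is a ball with part of its boundary removed, the missing points being the rays of a Dressian. They also introduced the \emph{Hausdorff compactification} $\HC(\mathrm{L}_\JJ)$ of the space of rescaling classes. This is the Lorentzian counterpart of the Chow quotient of a Grassmannian, and its points record the actual degenerations of a torus orbit. They identified it in small cases, for instance as a disc for the uniform matroid $U_{2,4}$.

Our second result is that $\HC(\mathrm{L}_\JJ)$ is a closed ball for \emph{every} $\JJ$, and that the closure of $\PL_\JJ$ becomes a closed ball once each limit polynomial is recorded together with a limit of orbits (Theorem~\ref{strata}). Thus Br\"and\'en's question has a positive answer for all supports after one canonical modification of the boundary. The proof, in Sections~\ref{trees} and~\ref{support}, uses a nonlinear flow that comes in from infinity in finite time. It is independent of the first result.

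The last section states what remains open.

\section{Exclusion cones and the exclusion process with rough rates}\label{rough}
Let $\kappa=(\kappa_1,\ldots,\kappa_n)$ be a vector of positive integers and let $0\le d\le \kappa_1+\cdots+\kappa_n$. Write $\HH=\HH^d_\kappa$ for the real span of the monomials $\ww^\alpha$ of degree $d$ with $\alpha\le\kappa$. For $i,j\in[n]$, possibly equal, define operators on $\HH$ by
$$
E_{ij}\ww^\alpha=(\kappa_i-\alpha_i)\alpha_j\,\ww^{\alpha+e_i-e_j}
\quad\text{and}\quad N_i\ww^\alpha=\alpha_i\ww^\alpha .
$$
One may think of $\alpha$ as a configuration of particles in which site $i$ has $\kappa_i$ slots. Then $E_{ij}$ moves a particle from site $j$ to a free slot at site $i$, while $e^{sN_i}$ rescales $w_i$.

An \emph{exclusion cone} is a closed set $\C\subseteq\HH$ of polynomials with nonnegative coefficients that contains a nonzero polynomial and is preserved by positive scalars and by the operators $e^{sE_{ij}}$ and $e^{\pm sN_i}$, for all $i,j$ and $s\ge0$. It need not be convex or semialgebraic.

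A \emph{volume polynomial} over a field is a limit of nonnegative multiples of polynomials $\int_Y(w_1D_1+\cdots+w_nD_n)^d$, where $D_1,\ldots,D_n$ are semiample divisors on a $d$-dimensional projective variety $Y$ over that field \cite{GHMSW}. A polynomial is \emph{stable} if it does not vanish when all variables have positive imaginary part. We count the zero polynomial as stable.

\begin{proposition}\label{examples}
The Lorentzian polynomials in $\HH$, the stable polynomials in $\HH$ with nonnegative coefficients, and the volume polynomials in $\HH$ over a given field are exclusion cones.
\end{proposition}

\begin{proof}
Each class is closed, contains the monomials, and is preserved by positive scalars and by rescaling or identifying variables. Each is also preserved by two further operations. One is the polarization $\Pi^\uparrow$, which replaces $w_i^k$ by the average of the squarefree monomials of degree $k$ in new variables $w_{i1},\ldots,w_{i\kappa_i}$. The other is $(1-\theta)I+\theta\tau$ on multiaffine polynomials, where $\tau$ transposes two variables and $0\le\theta\le1$. See \cite[Proposition~3.1 and Corollary~3.9]{BH}, \cite{BB,BBL} and \cite{GHMSW} for the three classes respectively.

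Consider first multiaffine polynomials. Let $\tau$ transpose $w_a$ and $w_b$, and let $D_\epsilon$ rescale $w_a$ by $\epsilon$. Then
$$
\lim_{\epsilon\to0^+}D_\epsilon^{-1}\big((1-s\epsilon)I+s\epsilon\tau\big)D_\epsilon=I+sE_{ab}=e^{sE_{ab}},
$$
so $e^{sE_{ab}}$ preserves the class. For general $\kappa$, the map $\Pi^\uparrow$ intertwines $E_{ij}$ with the sum of the multiaffine operators $E_{ia,jb}$ over all slots $ia\ne jb$ at the sites $i$ and $j$. The Trotter product formula completes the proof.
\end{proof}

From now on we fix an exclusion cone $\C$, and assume $\dim\HH\ge2$, since otherwise its projectivization is a point. List the operators $E_{ij}$ and $\pm N_i$ as $X_1,\ldots,X_m$. Lie algebras of the following kind also occur in quantum control \cite{Ma}.

\begin{lemma}\label{lie}
The Lie algebra $\mathfrak g$ generated by $X_1,\ldots,X_m$ is $\mathfrak{gl}(\HH)$.
\end{lemma}

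\begin{proof}
For $i\ne j$ and a function $\varphi$ of $\alpha$, let $E_{ij}\varphi$ be the operator $\ww^\alpha\mapsto\varphi(\alpha)E_{ij}\ww^\alpha$. Put $\Phi_{ij}=\{\varphi\mid E_{ij}\varphi\in\mathfrak g\}$. We have $N_i^2=\kappa_iN_i-E_{ii}\in\mathfrak g$. Bracketing $E_{ij}\varphi$ with $N_i^2$ or $N_j^2$ multiplies $\varphi$ by $2\alpha_i+1$ or $1-2\alpha_j$. Hence $\Phi_{ij}$ is closed under multiplication by functions of $\alpha_i$ and $\alpha_j$.

We show by induction on $|T|$, for all pairs $i\neq j$ at once, that $\Phi_{ij}$ contains every function of the coordinates in a set $T\subseteq[n]\setminus\{i,j\}$. This is clear for $T=\emptyset$. Let $\varphi$ be such a function, let $k\notin T\cup\{i,j\}$, and let $\chi_c$ be the indicator of $\alpha_k=c$. For $0\le c<\kappa_k$,
$$
[E_{ik}\varphi\chi_{c+1},\,E_{kj}\chi_c]=(c+1)(\kappa_k-c)\,E_{ij}\varphi\,(\chi_c-\chi_{c+1}),
$$
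and the left side is in $\mathfrak g$ by induction. Since also $\sum_c\varphi\chi_c=\varphi\in\Phi_{ij}$, each $\varphi\chi_c$ is in $\Phi_{ij}$. This is the inductive step.

So $\Phi_{ij}$ contains all functions. Thus $\mathfrak g$ contains the matrix unit $\ww^\alpha\mapsto\ww^{\alpha+e_i-e_j}$ whenever both monomials are in $\HH$. These moves connect all monomials, so $\mathfrak g\supseteq\mathfrak{sl}(\HH)$. Finally $N_1+\cdots+N_n=dI\ne0$.
\end{proof}

Let $\Gamma=\{T\in\mathrm{GL}(\HH)\mid T\C\subseteq\C\}$, a closed subsemigroup of $\mathrm{GL}(\HH)$. Call positive increasing functions $u_1,\ldots,u_m$ on a compact interval containing $0$ \emph{rough rates} if, for each $k$, there is a dense set of times at which $u_k$ jumps and all the other $u_l$ are continuous. By adding small summable jumps on disjoint countable dense sets, we can approximate any positive constants uniformly by rough rates. Given rough rates, let $K$ be the Lipschitz solution of
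\begin{equation}\label{ode}
K'(r)=K(r)\sum_{k=1}^m u_k(r)X_k,\qquad K(0)=I.
\end{equation}
The next lemma is an explicit instance of the principle from control theory that generic controls are nonsingular \cite{So}.

\begin{lemma}\label{interior}
If $s<t$, then $K(s)^{-1}K(t)$ lies in the interior of $\Gamma$.
\end{lemma}

\begin{proof}
For a step function $\delta:[s,t]\to\RR^m$, let $F(\delta)$ be the value at time $t$ of the solution of the differential equation in \eqref{ode} with rates $u+\delta$ that equals $I$ at time $s$. If $\delta$ is small, the rates are positive and are uniform limits of positive step functions. Then $F(\delta)\in\Gamma$ by the Trotter formula. We have $F(0)=K(s)^{-1}K(t)$, and the differential of $F$ at $0$ is
$$
\delta\longmapsto K(s)^{-1}\Big(\int_s^t\sum_k\delta_k(r)K(r)X_kK(r)^{-1}dr\Big)K(t).
$$
By the inverse function theorem, applied on a finite-dimensional space of step functions, it is enough to show that this map is onto.

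If it is not, there is a nonzero linear functional $\lambda$ on $\mathfrak{gl}(\HH)$ such that
$$
\mathfrak a=\{X\mid \lambda(K(r)XK(r)^{-1})=0\text{ for all }r\in[s,t]\}
$$
contains every $X_k$. Let $X\in\mathfrak a$, and put $h_k(r)=\lambda(K(r)[X_k,X]K(r)^{-1})$. These functions are continuous. Differentiation gives $\sum_ku_k(r)h_k(r)=0$ wherever $u$ is continuous. Comparing the two one-sided limits at a time $q$ at which only $u_k$ jumps, we get $h_k(q)=0$. Such times are dense, so $[X_k,X]\in\mathfrak a$. By Lemma~\ref{lie}, $\mathfrak a=\mathfrak{gl}(\HH)$, which forces $\lambda=0$.
\end{proof}

\section{Balls of Lorentzian, stable and volume polynomials}\label{balls}
Let $B=\PP\C$ be the image of $\C\setminus\{0\}$ in the projective space $\PP\HH$, which has dimension $N=\dim\HH-1$. It is compact, and may be identified with $\{f\in\C\mid f(\one)=1\}$. The map $T\mapsto Tf$ is open for $f\ne0$, so Lemma~\ref{interior} gives
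\begin{equation}\label{nested}
K(t)B\subseteq\Int\big(K(s)B\big)\quad\text{for } s<t.
\end{equation}

\begin{lemma}\label{manifold}
The boundary $\partial B$ is a closed topological manifold of dimension $N-1$.
\end{lemma}

\begin{proof}
Let $p\in\partial B$. By Lemma~\ref{lie}, some positive combination $X=\sum_ku_k^0X_k$ induces a vector field on $\PP\HH$ that is nonzero at $p$. In an affine chart, choose an affine function $\phi$ with $\phi(p)=0$ whose derivative along this field is positive at $p$. Take rough rates on $[-1,1]$ uniformly close to $u^0$. Then $r\mapsto\phi(K(r)z)$ is strictly increasing for $r$ near $0$, uniformly for $z$ near $p$. Hence
$$
\Psi(y,r)=K(r)^{-1}y
$$
is injective for $|r|<2\eta$ and $y$ near $p$ in the hyperplane $\phi=0$, if $\eta$ is small. By invariance of domain, $\Psi$ is a chart around $p$.

By \eqref{nested}, if $\Psi(y,r)\in B$ then $\Psi(y,r')\in\Int B$ for all $r'<r$. Therefore $\Psi(y,-\eta)\in\Int B$ and $\Psi(y,\eta)\notin B$ for $y=p$, and hence for all $y$ near $p$. For such $y$ there is exactly one $r(y)\in(-\eta,\eta)$ with $\Psi(y,r(y))\in\partial B$. The function $r(y)$ is bounded and has a closed graph, so it is continuous. Thus $\partial B$ is the graph of a continuous function near $p$.
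\end{proof}

As in \cite{GKL3}, we finish with the Poincar\'e conjecture: a closed topological $k$-manifold that is homotopy equivalent to $S^k$ is homeomorphic to $S^k$. This is classical for $k\le2$, and is due to Perelman (see \cite{MT}), Freedman \cite{Fr} and Newman \cite{Ne} for $k=3$, $k=4$ and $k\ge5$.

\begin{theorem}\label{cone}
If $\C\subseteq\HH^d_\kappa$ is an exclusion cone, then $\PP\C$ is homeomorphic to a closed Euclidean ball of dimension $\dim\HH^d_\kappa-1$.
\end{theorem}

\begin{proof}
Choose rough rates on $[0,1]$, and extend $K$ to $[0,\infty)$ by $K(t+1)=K(1)K(t)$. Then \eqref{nested} holds for all $0\le s<t$. The matrices $X_k$ have nonnegative off-diagonal entries and together connect all monomials, so all entries of $K(1)$ are positive. By the Perron--Frobenius theorem, the nested compact sets $B_t=K(t)B$ shrink to a single point $p_*$. By \eqref{nested}, $p_*$ is interior to each of them.

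For $z\in B\setminus\{p_*\}$ there is a largest $t$ with $z\in B_t$. By continuity of $K$ we have $z\in\partial B_t$, and by \eqref{nested} no other $t$ has this property. So $(y,t)\mapsto K(t)y$ is a continuous bijection from $\partial B\times[0,\infty)$ to $B\setminus\{p_*\}$. It extends to a continuous bijection, and hence a homeomorphism, from the compact cone over $\partial B$ to $B$.

Choose $t$ and Euclidean balls $O_1,O_2$ centered at $p_*$ with $O_2\subseteq B_t\subseteq O_1\subseteq B$, and delete $p_*$ from all four sets. The inclusions of $O_2\setminus\{p_*\}$ in $O_1\setminus\{p_*\}$ and of $B_t\setminus\{p_*\}$ in $B\setminus\{p_*\}$ are homotopy equivalences. Hence so is the middle inclusion, and $\partial B$ is homotopy equivalent to $S^{N-1}$. By Lemma~\ref{manifold} and the Poincar\'e conjecture, $\partial B$ is a sphere. The cone over it is a ball.
\end{proof}

\begin{theorem}\label{classes}
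For all $d$ and $\kappa$, the projective spaces of Lorentzian polynomials, of stable polynomials with nonnegative coefficients, and of volume polynomials over a given field in $\HH^d_\kappa$ are homeomorphic to closed Euclidean balls of dimension $\dim\HH^d_\kappa-1$. So are all intersections and all closures of unions of these spaces. The space of strongly Rayleigh measures on $\{0,1\}^n$ is homeomorphic to a closed ball of dimension $2^n-1$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{examples} and Theorem~\ref{cone}. The intersections and closed unions contain the monomials, so they are exclusion cones too. A probability measure is strongly Rayleigh if its generating polynomial is stable. By \cite[Theorem~4.5]{BBL} this holds if and only if the homogenization of degree $n$ is stable. So the last statement is the stable case with $d=n$ and $\kappa=(1,\ldots,1,n)$.
\end{proof}

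The choice $\kappa=(d,\ldots,d)$ gives the main theorem of \cite{Br}, and $\kappa=(1,\ldots,1)$ gives \cite[Theorem~1.3]{DS}.

\section{Lorentzian Hessians and trees}\label{trees}
Let $d\ge2$, and fix a nonempty $\mathrm{M}$-convex set $\JJ$ in $\Delta^d_n=\{\alpha\in\NN^n\mid\alpha_1+\cdots+\alpha_n=d\}$. For $v\in\RR^\JJ$ put
$$
f_v=\sum_{\alpha\in\JJ}e^{-v(\alpha)}\frac{\ww^\alpha}{\alpha!}.
$$
Let $U$ be the set of $v$ for which $f_v$ is Lorentzian. Let $D\subseteq\RR^\JJ$ be the set of $\mathrm{M}$-convex functions, and $W\subseteq\RR^\JJ$ the space of restrictions of linear functions. Adding an element of $W$ rescales the variables, and it preserves both $U$ and $D$.

Extend $v$ by $\infty$ outside $\JJ$. Given $\gamma\in\Delta^{d-2}_n$, write $v_{ij}=v(\gamma+e_i+e_j)$, so that the Hessian of $\partial^\gamma f_v$ is $H=(e^{-v_{ij}})$. We use four known facts.
\begin{enumerate}
\item[(F1)] $v\in U$ if and only if each of these Hessians has at most one positive eigenvalue \cite[Theorem~2.25]{BH}.
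\item[(F2)] $v\in D$ if and only if, for all $\gamma$ and all $i,j,k,l$, not necessarily distinct, the minimum of
\begin{equation}\label{four}
v_{ij}+v_{kl},\qquad v_{ik}+v_{jl},\qquad v_{il}+v_{jk}
\end{equation}
is attained at least twice \cite[Theorem~6.4]{Mu}.
\item[(F3)] $v\in D$ if and only if the set of minimizers of $v-\ell$ is $\mathrm{M}$-convex for every $\ell\in W$ \cite[Theorem~6.30]{Mu}.
\item[(F4)] $D\subseteq U$ \cite[Theorem~3.14]{BH}. In particular $U$ contains $0$ and the separable convex function $v^0(\alpha)=\alpha_1^2+\cdots+\alpha_n^2$.
\end{enumerate}

Let $v\in U$. If $i\ne j$ index nonzero rows of a Hessian $H$ and $H_{ij}=0$, then these rows are proportional. Indeed, $e_i$ and $e_j$ span a positive semidefinite subspace of $\RR^n/\ker H$, and such a subspace has dimension at most one. These proportionalities are linear conditions on $v$ that depend only on $\JJ$. Let $V\subseteq\RR^\JJ$ be their solution space, as in \cite{BHKL}. Thus
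$$W\subseteq D\subseteq U\subseteq V.$$

For each $\gamma$ with a nonzero Hessian, fix a maximal set $I$ of indices of nonzero rows such that $H_{ij}>0$ for distinct $i,j\in I$. We call the principal submatrix on $I$ a \emph{reduced Hessian}. For $v\in V$ it has as many positive eigenvalues as the full Hessian, and this number is at least one. So a point of $V$ is in $U$ if and only if every reduced Hessian has exactly one positive eigenvalue. If they are also nonsingular, the point is interior to $U$ in $V$.

We will need the inequality
\begin{equation}\label{ptolemy}
H_{ij}H_{kl}\le2(H_{ik}H_{jl}+H_{il}H_{jk})
\end{equation}
for Hessians with $v\in U$. By approximation with strictly Lorentzian polynomials we may assume that all entries are positive. Then $z=e_i/H_{il}+e_j/H_{jl}-2e_k/H_{kl}$ satisfies $z^THe_l=0$, so $z^THz\le0$. Dropping the three square terms gives \eqref{ptolemy}.

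The next lemma is a form of the correspondence between quadratic $\mathrm{M}$-convex functions and tree metrics \cite{HM}.

\begin{lemma}\label{tree}
Let $b\in D$, and let $I$ index a reduced Hessian. There are numbers $r_i$, a family $\mathcal F$ of nonempty proper subsets of $I$, and numbers $\lambda_A>0$ such that
$$
b_{ij}=r_i+r_j+\sum_{A\in\mathcal F}\lambda_A\one[i,j\in A]\qquad\text{for all } i,j\in I \text{ with } b_{ij}<\infty.
$$
Moreover $b_{ii'}+b_{kk'}>b_{ik}+b_{i'k'}$ whenever $A\in\mathcal F$, $i,i'\in A$ and $k,k'\in I\setminus A$.
\end{lemma}

\begin{proof}
Fix $o\in I$. If no $b_{ij}$ with $i,j\in I\setminus\{o\}$ is finite, then $|I|\le2$ and we may take $\mathcal F=\emptyset$. Otherwise, after subtracting a suitable $r_i+r_j$, we have $b_{io}=0$ for $i\ne o$ and $\min_{i,j\ne o}b_{ij}=0$. Then (F2) gives $b_{oo}\ge0$, and $b_{ij}\ge\min(b_{ik},b_{jk})$ for $i,j,k\ne o$. So for every $\theta>0$ the set $\{(i,j)\mid b_{ij}\ge\theta\}$ is a disjoint union of squares $A\times A$. Integrating its indicator over $\theta$, up to the largest finite entry, gives the formula. Any two of the sets $A$ are nested or disjoint. It follows that, when $b_{ii'}$ and $b_{kk'}$ are finite, every member of $\mathcal F$ contributes nonnegatively to $b_{ii'}+b_{kk'}-b_{ik}-b_{i'k'}$. The set $A$ itself contributes $\lambda_A$.
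\end{proof}

Raising all coefficients to a power less than one preserves the Lorentzian property \cite[Proposition~3.25]{BH}, and this drives the arguments of \cite{BHKL}. Part (a) of the next lemma is an infinitesimal form of this fact. Part (b) is our main estimate. It says that the room gained in this way is enough to shorten a long edge of a tree very quickly.

\begin{lemma}\label{estimate}
Let $H$ be a reduced Hessian of some $v\in U$, and let $Hx=0$. Put $S=\sum_{i,j}x_ix_jH_{ij}\log H_{ij}$, where $0\log0=0$.
\begin{enumerate}
\item[(a)] We have $S\ge0$. If $x\ne0$ and $\sum_iH_{ii}x_i^2=0$, then $S>0$.
\item[(b)] Let $A$ be a nonempty proper subset of $I$ and let $0<\epsilon\le1/4$. Suppose that $H_{ii'}H_{kk'}\le\epsilon H_{ik}H_{i'k'}$ for all $i,i'\in A$ and $k,k'\in I\setminus A$. Then
$$
\sum_{i,j\in A}x_ix_jH_{ij}\le c\sqrt\epsilon\,S,
$$
where $c$ depends only on $n$.
\end{enumerate}
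\end{lemma}

\begin{proof}
Since $Hx=0$, the statements are unchanged if we replace $H_{ij}$ by $H_{ij}/(r_ir_j)$ and $x_i$ by $r_ix_i$, where $r_i>0$. Choose $r$ proportional to $Hy$, for a nonnegative vector $y$ with $y^THy>0$. After this rescaling, $\sum_ix_i=0$, and $z^THz\le0$ whenever $\sum_iz_i=0$. By Schoenberg's theorem \cite[Chapter~3, Theorem~2.2]{BCR}, the matrix $(e^{-sH_{ij}})$ is then positive semidefinite for all $s>0$. For $h\ge0$,
$$
\int_0^\infty\big(e^{-sh}-1+sh\one[s\le1]\big)\frac{ds}{s^2}=h\log h+\text{const}\cdot h.
$$
Therefore
\begin{equation}\label{laplace}
S=\int_0^\infty Q(s)\frac{ds}{s^2},\qquad Q(s)=\sum_{i,j}x_ix_je^{-sH_{ij}}\ge0 .
\end{equation}
As $s\to\infty$, $Q(s)$ tends to the sum of the $x_i^2$ with $H_{ii}=0$. This proves (a).

For (b), let $A'=I\setminus A$, and write $x=x_A+x_{A'}$ accordingly. Since $Hx=0$, we have $x_A^THx_A=x_{A'}^THx_{A'}$. So we may assume that $H$ is not zero on $A'\times A'$. Fix $a\in A$, and choose $k,k'\in A'$ that maximize $\rho=H_{kk'}/(H_{ak}H_{ak'})$. Put
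$$y=\tfrac12(e_k/H_{ak}+e_{k'}/H_{ak'}).$$
Then $\rho>0$, $y^THy>0$ and $(Hy)_a=1$. The choice of $k,k'$ gives $(Hy)_j\le\rho H_{aj}$ for $j\in A'$. The hypothesis gives $\rho H_{ai}\le\epsilon(Hy)_i$ for $i\in A$. Hence, after rescaling with $r=Hy/\sqrt\rho$, the numbers $h_i=H_{ai}$ satisfy
$$
0\le h_i\le\epsilon\ \text{ for }i\in A,\qquad h_j\ge1\ \text{ for }j\in A'.
$$

Let $F(s)=\sum_ix_ie^{-sh_i}$. Then $F(0)=0$, and $F(s)^2\le Q(s)e^{-sH_{aa}}\le Q(s)$ by the Cauchy--Schwarz inequality. Let $g$ be a smooth function on $[0,1]$. By Newton's interpolation formula, $g$ agrees at any $n$ or fewer points of $[0,1]$ with a polynomial of degree less than $n$ whose coefficients are bounded in terms of $g$ and $n$ only. Using the points $e^{-sh_i}$, we get
\begin{equation}\label{newton}
\Big(\sum_ix_i\,g(e^{-sh_i})\Big)^2\le c_g\sum_{l=1}^{n}F(ls)^2\qquad\text{for all }s>0.
\end{equation}
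Fix a smooth function $\chi$ that is $0$ on $[0,e^{-1}]$ and $1$ on $[e^{-1/2},1]$. Put
$$m_0=\sum_{i\in A}x_i\quad\text{and}\quad m_1=\sum_{i\in A}x_ih_i.$$
For $1\le s\le1/(2\epsilon)$, the sum on the left of \eqref{newton} equals $m_0$ if $g=\chi$, and $sm_1$ if $g=-\chi\log$. Add the two resulting inequalities, and integrate over this range against $ds/s^2$. By \eqref{laplace},
$$
\frac{m_0^2}{2}+\frac{m_1^2}{4\epsilon}\le c'S
$$
with $c'$ depending only on $n$. Hence $|m_0m_1|\le c'\sqrt{2\epsilon}\,S$. Finally, the entries of $z=x_A-m_0e_a$ sum to zero, so
$$
0\ge z^THz=x_A^THx_A-2m_0m_1+m_0^2H_{aa}\ge x_A^THx_A-2m_0m_1 .\qedhere
$$
\end{proof}

\section{Balls of Lorentzian polynomials with a given support}\label{support}
Let $\A$ be a nonempty finite family of linear functionals on $V$, and define
$$
\mu_\A:V\to\PP(\RR^\A),\qquad \mu_\A(v)=\big[e^{-a(v)}\big]_{a\in\A}.
$$
Let $\A_v$ be the set of $a\in\A$ for which $a(v)$ is minimal. The sets of points with a given $\A_v$ are the relatively open cones of a complete fan in $V$. Its lineality space is $L=\{v\mid\A_v=\A\}$. We call $\A$ \emph{adapted} if $L\subseteq W$ and $D$ is a union of these relatively open cones. We will show that the closure of $\mu_\A(U)$ is then a ball.

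Fix an adapted $\A$ and a complement $V'$ of $L$ in $V$, and restrict the fan to $V'$. Choose a point $b_\sigma$ in the relative interior of each nonzero cone $\sigma$. Every $y\in V'$ can be written as
\begin{equation}\label{flag}
y=c_1b_1+\cdots+c_kb_k,\qquad b_j=b_{\sigma_j},\quad \sigma_1\subsetneq\cdots\subsetneq\sigma_k,\quad c_j\ge0,
\end{equation}
and this is unique up to terms with coefficient zero. Put $C_j=c_j+\cdots+c_k$ and $C_{k+1}=0$. Let $P$ be the compact set of $y$ with $C_1\le1$. Given an increasing homeomorphism $\theta:[0,\infty]\to[0,1]$, define a homeomorphism $\Theta:V'\to\Int P$ by
$$
\Theta(y)=\sum_j\big(\theta(C_j)-\theta(C_{j+1})\big)b_j .
$$
The following is a version of the standard fact that the nonnegative part of a projective toric variety is a ball.

\begin{lemma}\label{toric}
The map $\mu_\A\circ\Theta^{-1}$ extends to a homeomorphism from $P$ onto the closure of $\mu_\A(V)$.
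\end{lemma}

\begin{proof}
The simplex of $P$ that belongs to a flag has coordinates $\infty\ge C_1\ge\cdots\ge C_k\ge0$. Suppose that $C_j=\infty>C_{j+1}$, and put $z=\sum_{i>j}c_ib_i$. Send this point to the point with coordinates $e^{-a(z)}$ for $a\in\A_{b_j}$ and $0$ otherwise.

Along a sequence with finite coordinates that tends to this point, $c_j\to\infty$ and $\sum_{i>j}c_ib_i\to z$. On $\sum_{i\le j}c_ib_i\in\sigma_j$ the members of $\A_{b_j}$ agree, and the other members of $\A$ exceed them by at least a positive constant times $c_j$. So the extension is continuous.

The support of an image point determines $\sigma_j$, and its coordinates determine $z$ modulo the span of $\sigma_j$. The uniqueness in \eqref{flag}, applied to the quotient fan in $V'/\operatorname{span}\sigma_j$, then determines the terms $c_ib_i$ with $i>j$. These data determine the point of $P$. A continuous injection of a compact space into a Hausdorff space is an embedding.
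\end{proof}

For a constant $R>0$, to be chosen below, set
$$
\psi(C)=\max(C-R,0)^2\quad\text{and}\quad\theta(C)=\exp\Big(-\int_C^\infty\frac{ds}{s+\psi(s)}\Big).
$$
Consider the flow $y(t)=\Theta^{-1}(e^{-t}\Theta(y))$, $t\ge0$, on $V'$. It preserves each flag in \eqref{flag}, and satisfies $C_j'=-C_j-\psi(C_j)$. Hence
\begin{equation}\label{field}
y'=-y-\sum_j\omega_jb_j,\qquad 0\le\omega_j=\psi(C_j)-\psi(C_{j+1})\le\psi(C_j).
\end{equation}
Let $Y=\{y\in V'\mid v^0+y\in U\}$. This is a closed set, and it contains $0$.

\begin{lemma}\label{push}
If $R$ is large enough, then $y(t)$ lies in the interior of $Y$ for all $y\in Y$ and $t>0$.
\end{lemma}

\begin{proof}
Write $y\in Y$ as in \eqref{flag}. Since $D$ is closed and $\A$ is adapted, there is an index $p\geq 0$ such that $\sigma_1,\ldots,\sigma_p$ are contained in $D$, while the relative interiors of $\sigma_{p+1},\ldots,\sigma_k$ are disjoint from $D$. Fix a decomposition as in Lemma~\ref{tree} for each $b_\sigma\in D$ and each reduced Hessian. There are finitely many flags and decompositions, so the constants $R_0,R_1,\eta,\Lambda$ below can be taken independent of $y$ and of $R$.

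\emph{Step 1: $C_{p+1}\le R_0$.} Let $G(v)$ be the largest difference between the two smallest sums in \eqref{four}, taken over all $\gamma,i,j,k,l$ for which at least two of the sums are finite. (Put $G=0$ if there are none. It cannot happen that exactly one sum is finite, since $0\in D$.) The function $G$ is continuous, piecewise linear and positively homogeneous. By (F2) it vanishes exactly on $D$. By \eqref{ptolemy} it is at most $\log4$ on $U$, and being Lipschitz it is bounded on $Y$.

On the cone spanned by $b_1,\ldots,b_k$, the linear function $C_{p+1}$ vanishes wherever $G$ does. Subdivide this cone into cones on which $G$ is linear, and compare the two functions on their extreme rays. This shows that $C_{p+1}$ is at most a constant times $G$.

\emph{Step 2: the edges of the trees are long.} Let $H$ be a reduced Hessian of $v^0+y$, let $j\le p$, and let $A$ occur in the decomposition of $b_j$ for this Hessian. We claim that
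\begin{equation}\label{long}
H_{ii'}H_{ll'}\le e^{R_1-\eta C_j}H_{il}H_{i'l'}\qquad\text{for } i,i'\in A \text{ and } l,l'\in I\setminus A,
\end{equation}
with $\eta>0$. We may assume that the left side is nonzero. Consider the linear functionals
$$
\ell(v)=v_{ii'}+v_{ll'}-v_{il}-v_{i'l'},\qquad \ell'(v)=v_{ii'}+v_{ll'}-v_{il'}-v_{i'l}.
$$
By (F2), the pair $(\ell,\ell')$ maps $D$ into the union of the three rays spanned by $(1,1)$, $(-1,0)$ and $(0,-1)$. By Lemma~\ref{tree}, both functionals are positive at $b_j$. The image of $\sigma_p$ is convex, so it lies in the first ray. Thus $\ell\ge0$ on $\sigma_p$. For $j\le q\le p$ the functional $\ell$ is nonnegative and not identically zero on $\sigma_q$, so $\ell(b_q)>0$. Together with Step~1, this gives $\ell(v^0+y)\ge\eta C_j-R_1$, which is \eqref{long}.

\emph{Step 3: the flow points inward.} Let $\Lambda$ bound the sum of all the $\lambda_A$ that occur for $b_1,\ldots,b_p$ and one reduced Hessian. Choose $R\ge R_0$ so large that, for all $C>R$,
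$$
e^{R_1-\eta C}\le\tfrac14\quad\text{and}\quad c\,\Lambda\, C^2e^{(R_1-\eta C)/2}\le\tfrac12 ,
$$
where $c$ is the constant of Lemma~\ref{estimate}. If $\omega_j\ne0$, then $C_j>R$, and so $j\le p$ by Step~1.

Let $H(t)$ be a reduced Hessian of $v^0+y(t)$, put $H=H(0)$, and let $x\ne0$ satisfy $Hx=0$. By \eqref{field}, the nonzero entries of $H(t)$ satisfy
$$
H'_{il}(0)=H_{il}\Big(-\log H_{il}-v^0_{il}+\sum_j\omega_j(b_j)_{il}\Big).
$$
Terms of the form $r_i+r_l$ inside the bracket contribute nothing to $x^TH'(0)x$, because $Hx=0$. Up to such a term, $v^0_{il}=2\cdot\one[i=l]$. Expand each $b_j$ by Lemma~\ref{tree}, and apply Lemma~\ref{estimate}(b) with \eqref{long}. By the choice of $R$,
$$
x^TH'(0)x\le-S-2\sum_iH_{ii}x_i^2+\tfrac12S .
$$
This is negative by Lemma~\ref{estimate}(a).

So $H'(0)$ is negative definite on $\ker H$. Hence $H(t)$ is nonsingular and has exactly one positive eigenvalue for all small $t>0$. This holds for every reduced Hessian, so $y(t)\in\Int Y$ for all small $t>0$. Since $Y$ is closed, the trajectory never leaves $Y$. The time-$t$ maps are homeomorphisms of $V'$, so they send $\Int Y$ into itself, and the lemma follows.
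\end{proof}

\begin{theorem}\label{adapted}
If $\A$ is adapted, then the closure of $\mu_\A(U)$ is homeomorphic to a closed Euclidean ball of dimension $\dim V-\dim L$. The interior of the ball is contained in $\mu_\A(U)$.
\end{theorem}

\begin{proof}
We have $U=v^0+Y+L$, so $\mu_\A(U)$ and $\mu_\A(Y)$ differ by a diagonal projective transformation. By Lemma~\ref{toric} it suffices to consider the closure $Z$ of $\Theta(Y)$ in $P$.

Let $0<s<1$. Lemma~\ref{push} says that $s\,\Theta(Y)\subseteq\Int\Theta(Y)$. In particular $0$ is an interior point. The set $\Theta(Y)$ is closed in $\Int P$, and $sZ\subseteq\Int P$. Hence $sZ\subseteq\Theta(Y)$. Applying this with $\sqrt s$ in place of $s$, we get
$$
sZ\subseteq\sqrt s\,\Theta(Y)\subseteq\Int Z .
$$
So every ray from $0$ meets the boundary of the compact set $Z$ exactly once, and radial rescaling is a homeomorphism from $Z$ to a closed ball in $V'$. Finally $\Int Z\subseteq Z\cap\Int P=\Theta(Y)$.
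\end{proof}

Let $\PL_\JJ$ be the projective space of Lorentzian polynomials with support $\JJ$. For a polynomial $f$ with positive coefficients on $\JJ$, let $O_f\subseteq\PP(\RR^\JJ)$ be the closure of its orbit under positive rescalings of the variables. Following \cite{BHKL}, define $\HC(\mathrm L_\JJ)$ to be the closure of $\{O_f\mid f\in\PL_\JJ\}$ in the Hausdorff metric on compact sets. Define also
$$
\widetilde{\PL}_\JJ=\overline{\{(f,O_f)\mid f\in\PL_\JJ\}}\subseteq\overline{\PL_\JJ}\times\HC(\mathrm L_\JJ).
$$

\begin{theorem}\label{strata}
For every $\mathrm M$-convex set $\JJ$, the spaces $\HC(\mathrm L_\JJ)$ and $\widetilde{\PL}_\JJ$ are homeomorphic to closed Euclidean balls, of dimensions $\dim V-\dim W$ and $\dim V-1$ respectively.
\end{theorem}

\begin{proof}
Let $\A$ be the set of vertices of the secondary polytope of the point configuration $\JJ$, viewed as linear functionals on $\RR^\JJ$. Two functions $v$ have the same $\A_v$ if and only if they induce the same regular subdivision of $\JJ$, that is, the same family of sets of minimizers of $v-\ell$ for $\ell\in W$ \cite[Chapter~7]{GKZ}. So $L=W$, and by (F3) the restriction of $\A$ to $V$ is adapted.

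The space of Hausdorff limits of the sets $O_{f_v}$, $v\in\RR^\JJ$, is equivariantly homeomorphic to the nonnegative toric variety of the secondary polytope \cite[Sections~4 and~5]{PS}; see also \cite{GSZ}. In our notation, $O_{f_v}\mapsto\mu_\A(v)$ extends to a homeomorphism from this space onto the closure of $\mu_\A(\RR^\JJ)$. Hence $\HC(\mathrm L_\JJ)$ is homeomorphic to the closure of $\mu_\A(U)$, and Theorem~\ref{adapted} applies.

Next let $\A'$ be the family of functionals $v\mapsto a(v)+v(\alpha)$, for $a\in\A$ and $\alpha\in\JJ$. By the Segre embedding, $\widetilde{\PL}_\JJ$ is homeomorphic to the closure of $\mu_{\A'}(U)$. The fan of $\A'$ refines that of $\A$, and its lineality space consists of the constant functions. So $\A'$ is adapted, and Theorem~\ref{adapted} applies again.
\end{proof}

\section{Discussion}
The projection $\widetilde{\PL}_\JJ\to\overline{\PL_\JJ}$ is onto, and it is one-to-one over $\PL_\JJ$. By Theorems~\ref{adapted} and~\ref{strata}, the closure of every stratum is therefore obtained from a closed ball by identifying points of its boundary sphere. The counterexample in \cite{BHKL} shows that these identifications can change the Euler characteristic. Theorem~\ref{cone} shows that the quotient is still a ball when $\JJ=\{\alpha\in\Delta^d_n\mid\alpha\le\kappa\}$, since the polynomials of full support are then dense. We have not determined when this happens in general.

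\begin{question}
For which $\JJ$ is $\overline{\PL_\JJ}$ a closed ball? Is it one when $\JJ$ is the set of bases of a positroid?
\end{question}

It is conjectured in \cite{BHKL} that the Grassmannian over the triangular hyperfield $\mathbb T_q$, $q>0$, is homeomorphic to the ball of multiaffine Lorentzian polynomials. We have not settled this conjecture, but our argument proves a counterpart of it for Hausdorff compactifications. For a matroid, consider the positive functions on its bases such that, in each three-term Pl\"ucker relation, the $q$th roots of the three products satisfy the triangle inequalities. Taking powers reduces to $q=2$. The condition then says that every principal submatrix of order at most four of every Hessian has at most one positive eigenvalue. Sections~\ref{trees} and~\ref{support} apply unchanged to these submatrices of the reduced Hessians, with the same $V$, $D$ and $W$. So the Hausdorff compactification of this space of functions modulo rescaling is a ball, homeomorphic to $\HC(\mathrm L_\JJ)$.

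The proof of Theorem~\ref{cone} needs time-dependent rates and the Poincar\'e conjecture. A positive answer to the next question would remove both, by \cite[Lemma~2.3]{GKL}.

\begin{question}
Does the symmetric exclusion process with constant, equal rates map every multiaffine exclusion cone, apart from $0$, into its interior at all positive times?
\end{question}

\end{document}
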